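\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ev}{F_{\overline 0}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\title{The metric geometry of spinors and an inverse theorem\\
for the BKP and DKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spinor $\tau$ is pure exactly when $\tau\otimes\tau$ solves the fermionic
BKP equation. We show that if only a fraction $p>0$ of $\tau\otimes\tau$
solves it, then $\tau$ has weight at least $p-\varepsilon$ on the states
obtained from one pure spinor by applying at most $C\varepsilon^{-31}$
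fermions. If $p$ is bounded away from $5/8$ from above, then $\tau$
correlates with a pure spinor itself, and $5/8$ is optimal. All bounds are
independent of the dimension.
\end{abstract}

\section{Introduction}

Since the work of Sato~\cite{Sa} and of Date, Jimbo, Kashiwara and
Miwa~\cite{DJKM}, soliton hierarchies have been understood as the quadratic
equations of group orbits in a Fock space. The multicomponent theory for
orthogonal groups is due to Kac and van de Leur~\cite{KL}. We recall the
theorem on which it rests, and then ask how much of it survives when the
equations hold only in part.

Let $V$ have a basis $v_j$, $|j|\le n$, with $(v_i,v_j)=\delta_{i,-j}$. The
rank $n$ may be finite or infinite. Let $V'=v_0^\perp$. The Clifford algebra,
with relations $uv+vu=(u,v)$, acts on the spin module
$F=\ev\oplus F_{\overline 1}$ generated by a vector $|0\rangle$ with
\[
v_j|0\rangle=0\quad(j<0),\qquad v_0|0\rangle=-\tfrac1{\sqrt2}|0\rangle .
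\]
Let $O$ be the cone of pure spinors, that is, the orbit of $|0\rangle$ under
$\mathrm{Spin}\,V$ and the nonzero scalars. Let
$O_{\overline\nu}\subset F_{\overline\nu}$ be the corresponding cones for
$\mathrm{Spin}\,V'$. Put
\[
S'=\sum_{j\ne0}v_j\otimes v_{-j},\qquad S=v_0\otimes v_0+S'.
\]

\begin{theorem}[{\cite[Theorem 1.2]{KL}}]\label{tKL}
A nonzero $\tau\in F$ lies in $O$ if and only if it solves the fermionic BKP
hierarchy $S(\tau\otimes\tau)=\frac12\tau\otimes\tau$. A nonzero
$\tau\in F_{\overline\nu}$ lies in $O_{\overline\nu}$ if and only if it solves
the fermionic DKP hierarchy $S'(\tau\otimes\tau)=0$.
\end{theorem}

In finite rank these are Cartan's equations, see~\cite{Ch}. Give $F$ the
Hermitian form for which $v_j^*=v_{-j}$ and $|0\rangle$ is a unit vector. Let
$\Pi$ be the orthogonal projection onto $\ker(S-\frac12)$, and set
\[
p(\tau)=\|\Pi(\tau\otimes\tau)\|^2 .
\]
For a unit vector $\tau$, Theorem~\ref{tKL} says that $p(\tau)=1$ exactly when
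$\tau\in O$.

Throughout, $L\ge0$ is an even integer. For $g\in O$ let $F^{\le L}(g)$ be the
span of the vectors $w_1\cdots w_jg$ with $w_i\in V$ and $j\le L$. Each of
these vectors is zero or a tau-function \cite[Lemma 2.2]{KL}, namely a
$j$-fold B\"acklund--Darboux transform of $g$. Define
\[
\omega_L(\tau)=\sup\{|\langle y,\tau\rangle|^2:\ g\in O,\ y\in F^{\le L}(g),\
\|y\|\le1\}.
\]
Thus $\omega_0(\tau)$ is the largest squared overlap of $\tau$ with a
normalized pure spinor. For $\tau\in F_{\overline\nu}$ the vector
$\Pi(\tau\otimes\tau)$ is also the projection of $\tau\otimes\tau$ onto
$\ker S'$, so everything below applies to the DKP hierarchy as well.

In quantum information, $2S'$ is known as Bravyi's operator~\cite{Br}, pure
spinors of definite parity are the fermionic Gaussian states, and $p(\tau)$ is
the acceptance probability of the two-copy Gaussianity test~\cite{HTS,Ta}.
Four recent papers \cite{BCWW,IOPTZ,WL,YR} prove that the DKP part of
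Theorem~\ref{tKL} is stable, uniformly in $n$. The strongest form known to us
follows from \cite{BCWW} or from \cite{WL}. For a unit vector of definite
parity it reads
\begin{equation}\label{known}
p(\tau)>\tfrac78\quad\Longrightarrow\quad
\omega_0(\tau)\ge\tfrac12\bigl(1+\sqrt{8p(\tau)-7}\,\bigr).
\end{equation}
This says nothing when $p(\tau)\le7/8$. Our first theorem covers the whole
range $0<p(\tau)\le1$. Here and below, $C$ denotes a positive absolute
constant, which may change from line to line.

\begin{theorem}\label{tA}
For every rank $n$, every unit vector $\tau\in F$ and every even $L\ge2$,
\begin{equation}\label{main}
C^{-1}L^{-1/2}\,\omega_L(\tau)^{5/2}\ \le\ p(\tau)\ \le\
\omega_L(\tau)+CL^{-1/31}.
\end{equation}
\end{theorem}

The main assertion is the upper bound. The lower bound is a converse to it:
up to polynomial losses, correlation with a space $F^{\le L}(g)$ is the only
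way to satisfy part of the BKP hierarchy. By iteration we get

\begin{corollary}\label{cA}
Let $0<\varepsilon\le1$. Every unit vector $\tau\in F$ can be written as
$\tau=y_1+\dots+y_r+\tau'$, where $r\le2/\varepsilon$,
$y_i\in F^{\le L}(g_i)$ with $g_i\in O$ and $L\le C\varepsilon^{-31}$, and
$p(\tau')\le\varepsilon$.
\end{corollary}

Next we fix $L$ and ask how large $p(\tau)$ must be to force any correlation
of order $L$. Let
\[
p_L^*=\lim_{\delta\downarrow0}\ \sup\{p(\tau):\ \|\tau\|=1,\
\omega_L(\tau)\le\delta\},
\]
where the supremum is also over $n$. From (\ref{known}) one gets
$p_0^*\le7/8$. Put $\kappa_a=\binom{2a}{a}4^{-a}$.

\begin{theorem}\label{tB}
\begin{enumerate}
\item[(a)] $p_0^*=p_2^*=5/8$. In particular, for every $\varepsilon>0$ there
is $\delta>0$, independent of $n$, such that every unit vector with
$p(\tau)\ge\frac58+\varepsilon$ has $\omega_0(\tau)\ge\delta$. For every
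$m\ge1$ there is a unit vector with $p(\tau)=\frac58+\frac3{8m}$ and
$\omega_0(\tau)=\frac1m$.
\item[(b)] For even $L\ge2$,
\[
2\kappa_{L+1}\le p_L^*\le\frac1{2\pi}\int_0^{2\pi}
(\cos^4\theta+\sin^4\theta)^{(L+1)/2}\,d\theta .
\]
Hence $p_L^*\sim2/\sqrt{\pi L}$ as $L\to\infty$.
\end{enumerate}
\end{theorem}

By (b), the exponent $1/31$ in (\ref{main}) cannot be raised above $1/2$. We do
not determine the best exponent, and our proof of (a) gives no explicit
$\delta$. The boson-fermion correspondences of \cite[\S3]{KL} are linear
isomorphisms. With the transported Hermitian form, both theorems therefore
hold for every multicomponent BKP and DKP hierarchy, with the same constants.
Results for small acceptance probability were known earlier for stabilizer
states~\cite{AD,BDH} and for product states~\cite{BJW}.

In \S2 we reduce to the DKP case and collect some estimates on two copies of a
spinor. In \S3 we use the action of $SO(3)$ on three copies, which is also the
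basis of \cite{BCWW,IOPTZ}. Instead of its spectral gap we use an identity for
its Casimir operator. Theorem~\ref{tA} is proved in \S4 by maximizing a
penalized functional, a device familiar from~\cite{GGMT}. The competitors come
from Gaussian measurements, in the spirit of stochastic
localization~\cite{El}. Theorem~\ref{tB} is proved in \S5. There we use a
splitting argument in the manner of~\cite{Li}, and an exterior algebra version
of the structure theorems for limits of polynomials in \cite{ESS,HMP,Jo}.

\section{Metric geometry of spinors}

Let $n$ be finite. We identify $F$ with $\Lambda E$, $E=\mathbb C^n$, so that
$v_j$ ($j>0$) is multiplication by the basis vector $e_j$. Put
$N_j=v_jv_{-j}$, $N=\sum_{j>0}N_j$, and
\[
\gamma_{2j-1}=v_j+v_{-j},\qquad\gamma_{2j}=i(v_j-v_{-j}).
\]
The $\gamma_a$ are anticommuting self-adjoint involutions, and
$S'=\frac12\sum_a\gamma_a\otimes\gamma_a$. For real antisymmetric
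$2n\times2n$ matrices we write $A\cdot A'=\sum_{a<b}A_{ab}A'_{ab}$ and
$|A|^2=A\cdot A$, and we put
\[
X_{ab}=i\gamma_a\gamma_b\quad(a\ne b),\qquad X_A=\sum_{a<b}A_{ab}X_{ab}.
\]
The unitary operators $e^{iX_A}$ and the phases form a compact group $G$. It
rotates the $\gamma_a$ by $SO(2n)$ and is transitive on the unit vectors of
$O_{\overline0}$. The multiples of the forms $e^B$, $B\in\Lambda^2E$, are dense
in $O_{\overline0}$. The nonzero forms $ue^B$, $u\in E$, are dense in
$O_{\overline1}$ (see~\cite{Ch}).

For $\tau\in\ev$ define $p'(\tau)$ and $\omega'_L(\tau)$ like $p(\tau)$ and
$\omega_L(\tau)$, using $\ker S'$, $O_{\overline0}$ and $V'$ in place of
$\ker(S-\frac12)$, $O$ and $V$.

\begin{lemma}\label{lred}
\begin{enumerate}
\item[(a)] $p'(\tau)$ and $\omega'_L(\tau)$ do not change when $n$ is
increased.
\item[(b)] There is a unitary map $\tau\mapsto\hat\tau$ from the module $F$ of
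rank $n$ onto the module $\ev$ of rank $n+1$, equal to the identity on even
forms, such that $p(\tau)=p'(\hat\tau)$ and
$\omega_L(\tau)=\omega'_L(\hat\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new terms of $S'$ vanish on the old $F\otimes F$, which settles $p'$.
Multiplication by $e^B$ normalizes $V'$, so
$F^{\le L}(e^B)=e^B\Lambda^{\le L}E$. The orthogonal projection $\pi$ from the
larger exterior algebra onto the smaller one is a homomorphism. It therefore
maps $F^{\le L}(e^B)$ onto $F^{\le L}(e^{\pi B})$. The claim for $\omega_L'$
follows by density.

(b) Put $\gamma_*=\gamma_{2n+2}$ and $\hat\tau=\tau_0+i\gamma_*\tau_1$, where
$\tau_\nu\in F_{\overline\nu}$ are the components of $\tau$. This map turns
$\gamma_a$ ($a\le2n$) into $\tilde\gamma_a=i\gamma_*\gamma_a$, and $\sqrt2v_0$
into $\pm\tilde\gamma_{2n+1}=\pm i\gamma_*\gamma_{2n+1}$. Hence it turns
$S-\frac12$ into $-(\gamma_*\otimes\gamma_*)S'$. So $p(\tau)=p'(\hat\tau)$, and
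by Theorem~\ref{tKL} pure spinors correspond. Since
$\tilde\gamma_a\tilde\gamma_b=\gamma_a\gamma_b$ and $L$ is even, the products
of at most $L$ of the $\tilde\gamma_a$ span the same space as the even products
of at most $L$ of the $\gamma_a$. This gives
$\omega_L(\tau)=\omega'_L(\hat\tau)$.
\end{proof}

In infinite rank, each vector of $F$ involves only finitely many $v_j$. So we
may assume that $n$ is finite and that $\tau$ is even, and we drop the primes.
From now on $\Pi$ is the projection onto $\ker S'$. The functions $p$ and
$\omega_L$ are $G$-invariant, and $F^{\le L}(|0\rangle)=\Lambda^{\le L}E$.

Identify $F^{\otimes k}$ with $\Lambda(E\otimes\mathbb C^k)$, on which $U(k)$
acts. A superscript $(r)$ refers to the $r$-th copy. The Clifford generators
$\gamma_a^{(r)}$ all anticommute, and the operators
$J_{rs}=\frac i2\sum_a\gamma_a^{(r)}\gamma_a^{(s)}$ are the standard
generators of $SO(k)\subset U(k)$. For $k=2$ we have
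$J:=J_{12}=iS'((-1)^N\otimes1)$, so $\ker J=\ker S'$. Therefore
\begin{equation}\label{Pi}
\Pi=\frac1{2\pi}\int_0^{2\pi}R_\theta\,d\theta,\qquad
2J^2=n-\sum_{a<b}X_{ab}\otimes X_{ab},
\end{equation}
where $R_\theta=e^{i\theta J}$ is induced by the rotation of $\mathbb C^2$
through $\theta$. The projection $\Pi$ preserves $\ev\otimes\ev$ and commutes
with every $X_A^{(1)}+X_A^{(2)}$. In particular it commutes with
$N^{(1)}+N^{(2)}$.

For a unit vector $\phi\in\ev$ write
$\langle Y\rangle_\phi=\langle\phi,Y\phi\rangle$, and let $\sigma_\phi$ be the
projection onto $\mathbb C\phi$. The covariance matrix $\Gamma=\Gamma(\phi)$ is
the antisymmetric matrix with entries $\langle X_{ab}\rangle_\phi$. Put
\[
\Psi(\phi)=n-|\Gamma|^2=2\langle J^2\rangle_{\phi\otimes\phi}\ \ge0 .
\]
This quantity is known as the fermionic antiflatness, see~\cite{HTS}. Since
$X_{2j-1,2j}=2N_j-1$, we have
\begin{equation}\label{PsiN}
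\Psi(\phi)\le\sum_j\bigl(1-\langle1-2N_j\rangle_\phi^2\bigr)
\le4\langle N\rangle_\phi .
\end{equation}
An element of $G$ brings $\Gamma$ to block diagonal form, with
$\langle1-2N_j\rangle_\phi=\lambda_j\in[-1,1]$ and $\lambda_j\ge0$ for $j<n$.
Thus $\Gamma$ has operator norm at most $1$. In this normal form
\begin{equation}\label{NPsi}
\Psi(\phi)=\sum_j(1-\lambda_j^2),\qquad
\langle N\rangle_\phi=\sum_j\frac{1-\lambda_j}2\le1+\frac{\Psi(\phi)}2 .
\end{equation}

\begin{lemma}\label{lpos}
For each $\theta$, the bilinear form $\tr R_\theta(\sigma\otimes\sigma')$ on
self-adjoint operators on $\ev$ is symmetric and positive semidefinite. Hence
so is $K(\sigma,\sigma')=\tr\Pi(\sigma\otimes\sigma')$.
\end{lemma}

\begin{proof}
Expand $R_\theta=\prod_a\bigl(\cos\frac\theta2-\sin\frac\theta2\,
\gamma_a^{(1)}\gamma_a^{(2)}\bigr)$ over subsets $I\subset\{1,\dots,2n\}$. Only
even $|I|$ contribute to the trace. For these,
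$\prod_{a\in I}\gamma_a^{(1)}\gamma_a^{(2)}=\gamma_I^*\otimes\gamma_I$, where
$\gamma_I=\prod_{a\in I}\gamma_a$. So the form equals
\[
\sum_{|I|\ \mathrm{even}}\cos^{2n-|I|}\tfrac\theta2\ \sin^{|I|}\tfrac\theta2\
\ \overline{\tr(\sigma\gamma_I)}\ \tr(\sigma'\gamma_I).
\]
Each term is real, and the coefficients are nonnegative.
\end{proof}

For unit vectors we write
$K(\phi,\tau)=K(\sigma_\phi,\sigma_\tau)=\|\Pi(\phi\otimes\tau)\|^2$. Then
$K(\tau,\tau)=p(\tau)$. The next lemma shows that forms of very different
degrees interact weakly.

\begin{lemma}\label{lfar}
Let $l_0>0$, and let $x\in F\otimes F$ have only components with
$N^{(1)}+N^{(2)}\ge l_0$. Then
$\|\Pi x\|^2\le Cl_0^{-1/3}\langle x,(1+N^{(1)})^{1/3}x\rangle$.
\end{lemma}

\begin{proof}
Both sides are additive over an orthogonal decomposition into irreducible
$U(2)$-modules. Consider one of them, with $N^{(1)}+N^{(2)}=l\ge l_0$ and spin
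$j\le l/2$. On it $\Pi=0$ unless $j$ is an integer. In that case $\Pi$ projects
onto a single unit vector $y$, and
\[
\langle y,e^{i\theta(N^{(1)}-l/2)}y\rangle=P_j(\cos\theta)
=\sum_{a=0}^j\kappa_a\kappa_{j-a}e^{i(2a-j)\theta},
\]
where $P_j$ is the Legendre polynomial. By the Cauchy--Schwarz inequality it
suffices to bound
\[
\langle y,(1+N^{(1)})^{-1/3}y\rangle
=\sum_a\kappa_a\kappa_{j-a}(1+l/2-j+2a)^{-1/3}
\]
by $Cl^{-1/3}$. Recall that $\sum_a\kappa_a\kappa_{j-a}=1$ and
$\kappa_a\le(1+a)^{-1/2}$. If $j\le l/4$, the bound is immediate. Let $j>l/4$.
The terms with $a\ge j/2$ contribute at most $j^{-1/3}$. The others contribute
at most $(j/2)^{-1/2}\sum_{a<j/2}(1+a)^{-5/6}\le Cj^{-1/3}$.
\end{proof}

The norm of $X_A$ grows with $n$, even when $|A|=1$. Nevertheless $K$ varies
slowly along the flow of $X_A$.

\begin{lemma}\label{lcont}
Let $\phi,\tau\in\ev$ be unit vectors and
$\Delta(t)=|K(e^{itX_A}\phi,\tau)-K(\phi,\tau)|$.
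\begin{enumerate}
\item[(a)] $\Delta(t)\le2|A|\,|t|$.
\item[(b)] If $A=\Gamma(\phi)$, then
$\Delta(t)\le(8\Psi(\phi))^{1/4}|t|^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=X_A^{(1)}-X_A^{(2)}$ and
$Y=i\sum_{a,b}A_{ab}\gamma_a^{(1)}\gamma_b^{(2)}$. Both are self-adjoint. From
$[J,\gamma_a^{(1)}]=-i\gamma_a^{(2)}$ and $[J,\gamma_a^{(2)}]=i\gamma_a^{(1)}$
we get
\[
[J,D]=-2iY,\qquad[J,Y]=2iD .
\]
So $D$ and $Y$ map the $m$-eigenspace of $J$ into the sum of the
$(m\pm2)$-eigenspaces, and the block of $D$ from $m$ to $m\pm2$ is $\mp i$
times that of $Y$. Define $h(2j)=(-1)^{j-1}\operatorname{sgn}j$, and $h=0$ on
odd integers. Then $h(m)+h(m+2)$ equals $1$ for $m=0$, equals $-1$ for $m=-2$,
and vanishes otherwise. Comparing blocks gives
\[
2[X_A^{(1)},\Pi]=[D,\Pi]=-i\bigl(Yh(J)+h(J)Y\bigr).
\]
Let $\phi_t=e^{itX_A}\phi$. Since $|h|\le1$, we conclude that
\begin{equation}\label{der}
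\Bigl|\frac d{dt}K(\phi_t,\tau)\Bigr|\le\|Y(\phi_t\otimes\tau)\| .
\end{equation}
Using $\langle\gamma_a\gamma_b\rangle=\delta_{ab}-i\Gamma_{ab}$, we compute
\begin{equation}\label{Ynorm}
\|Y(\phi_t\otimes\tau)\|^2=\tr A^TA-
\tr\bigl(A^T\Gamma(\phi_t)A\,\Gamma(\tau)^T\bigr)\le4|A|^2 .
\end{equation}
This proves (a).

Conjugation by $e^{itX_A}$ rotates the $\gamma_a$ by $e^{\pm2tA}$. So in case
(b) we have $\Gamma(\phi_t)=\Gamma(\phi)$. Apply (\ref{der}) with $\phi$ in
place of $\tau$. The expression in (\ref{Ynorm}) becomes
$2\sum_j(\lambda_j^2-\lambda_j^4)\le2\Psi(\phi)$. As $p(\phi_t)=p(\phi)$, it
follows that
\[
K(\sigma_{\phi_t}-\sigma_\phi,\sigma_{\phi_t}-\sigma_\phi)
=2\bigl(K(\phi,\phi)-K(\phi_t,\phi)\bigr)\le2|t|\sqrt{2\Psi(\phi)} .
\]
Now use the Cauchy--Schwarz inequality for $K$, together with
$K(\tau,\tau)\le1$.
\end{proof}

\section{Three copies of a spinor}

Fix a unit vector $\phi\in\ev$, and write $\Gamma=\Gamma(\phi)$,
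$\Psi=\Psi(\phi)$. Put
\[
M=1+\Psi,\qquad H=n-X_\Gamma,\qquad U=\frac{H-\Psi}M ,
\]
so that $\langle U\rangle_\phi=0$. For every unit vector $\phi'\in\ev$, the
inequality $|\Gamma(\phi')-\Gamma|^2\ge0$ gives
\begin{equation}\label{tangent}
1\le1+\Psi(\phi')\le1+2\langle H\rangle_{\phi'}-\Psi
=M(1+2\langle U\rangle_{\phi'}).
\end{equation}
In particular $H\ge0$ and $U>-\frac12$ on $\ev$. We measure the fluctuations of
$\phi$ by the two numbers
\[
\Sigma=\max_{|A|=1}\bigl(\langle X_A^2\rangle_\phi-
\langle X_A\rangle_\phi^2\bigr),\qquad
Q=\langle q(U)\rangle_\phi,\quad\text{where }q(u)=\frac{u^2}{1+u}.
\]
If $M$ is large and the fluctuations are small, then $p(\phi)$ is small:

\begin{proposition}\label{pthree}
$p(\phi)\le C\bigl(M^{-1/8}+(\Sigma/M)^{1/2}+Q^{1/2}\bigr)$.
\end{proposition}

\begin{proof}
We may assume $M\ge2$, so that $\Psi\ge M/2$. Let
$x=\phi\otimes\phi\otimes\phi$, and let $\Pi_{rs}$ be the projection onto
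$\ker J_{rs}$. By (\ref{Pi}), $\Pi_{rs}$ acts on $\ev^{\otimes3}$ as $\Pi$ on
the factors $r,s$. We evaluate
\[
I=\langle\Pi_{12}x,\ 2J_{23}^2\,\Pi_{13}x\rangle
\]
in two ways.

The Casimir operator $\mathcal C=J_{12}^2+J_{13}^2+J_{23}^2$ commutes with the
$\Pi_{rs}$. Since $J_{12}\Pi_{12}=J_{13}\Pi_{13}=0$, we have
$I=2\langle x,\mathcal C\,\Pi_{12}\Pi_{13}x\rangle$. On the irreducible
$SO(3)$-module of spin $\ell$ we have $\mathcal C=\ell(\ell+1)$ and
$\|\Pi_{12}\Pi_{13}\|=|P_\ell(0)|\le(1+\ell/2)^{-1/2}$. Moreover
$\langle x,\mathcal Cx\rangle=\frac32\Psi$. By Jensen's inequality,
\begin{equation}\label{I1}
|I|\le C\langle x,\mathcal C^{3/4}x\rangle\le CM^{3/4}.
\end{equation}

For the second evaluation put $\Omega=\Pi(\phi\otimes\phi)$. For $y\in\ev$
define $\Omega(y)\in\ev$ by
$\langle y',\Omega(y)\rangle=\langle y'\otimes y,\Omega\rangle$, and let
$w=\Omega(\phi)$. Then $\|w\|\ge\langle\phi,w\rangle=p(\phi)$. Let $B,B'$ be
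self-adjoint operators on $\ev$. Since $B^{(2)}$ commutes with $\Pi_{13}$ and
$B'^{(3)}$ commutes with $\Pi_{12}$,
\[
\langle\Pi_{12}x,\ B^{(2)}B'^{(3)}\Pi_{13}x\rangle
=\langle\Pi_{12}B'^{(3)}x,\ \Pi_{13}B^{(2)}x\rangle
=\langle\Omega(B\phi),\Omega(B'\phi)\rangle .
\]
With $Z_{ab}=X_{ab}-\Gamma_{ab}$, formula (\ref{Pi}) becomes
\[
2J_{23}^2=\Psi+MU^{(2)}+MU^{(3)}-\sum_{a<b}Z_{ab}^{(2)}Z_{ab}^{(3)} .
\]
Therefore
\begin{equation}\label{I2}
I=\Psi\|w\|^2+2M\operatorname{Re}\langle w\otimes U\phi,\Omega\rangle
-\sum_{a<b}\|\Omega(Z_{ab}\phi)\|^2 .
\end{equation}

Splitting coefficients into real and imaginary parts shows that the Gram matrix
of the vectors $Z_{ab}\phi$ has norm at most $2\Sigma$. Thus
$\sum_{a<b}|\langle Z_{ab}\phi,y\rangle|^2\le2\Sigma\|y\|^2$ for all $y$. Apply
this to the rows of $\Omega$ in an orthonormal basis. We find that the last sum
in (\ref{I2}) is at most $2\Sigma\|\Omega\|^2\le2\Sigma$.

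The operator $W=1+H^{(1)}+H^{(2)}$ commutes with $\Pi$ and with $U^{(2)}$. It
satisfies $W\ge1+H^{(2)}=M(1+U^{(2)})$ and
$\langle W\rangle_{\phi\otimes\phi}\le2M$. Hence
\[
|\langle w\otimes U\phi,\Omega\rangle|
\le\|W^{-1/2}(w\otimes U\phi)\|\ \|W^{1/2}(\phi\otimes\phi)\|
\le\|w\|\sqrt{2Q}.
\]
Combining these bounds with (\ref{I1}) and (\ref{I2}), we obtain
\[
\tfrac12M\|w\|^2\le CM^{3/4}+2\Sigma+2M\sqrt{2Q}\,\|w\| .
\]
Solving this quadratic inequality for $\|w\|$ finishes the proof.
\end{proof}

\section{Localization and the inverse theorem}

We shall replace a given spinor by one with small fluctuations. The tool is the
standard Gaussian measurement of an observable.

\begin{lemma}\label{lmeas}
Let $X$ be self-adjoint on $\ev$, let $\phi\in\ev$ be a unit vector, and let
$\rho>0$. There are real random variables $x,z$ and unit vectors
$\phi_z\in\ev$ with the following properties.
\begin{enumerate}
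\item[(a)] The law of $x$ is the spectral measure of $X$ in $\phi$. Moreover
$\langle X\rangle_{\phi_z}=\E[x|z]$ and $\E(x-\E[x|z])^2\le\rho^2$.
\item[(b)] $\E\,\sigma_{\phi_z}=\E\,\sigma_{e^{itX}\phi}$, where $t$ is a
centered normal variable of variance $1/(4\rho^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi^2$, with $\chi>0$, be the centered normal density of variance
$\rho^2$. Let $z-x$ be independent of $x$ and have density $\chi^2$. Put
$\phi_z=\chi(z-X)\phi/\|\chi(z-X)\phi\|$. Then $z$ has density
$\|\chi(z-X)\phi\|^2$, and the spectral measure of $X$ in $\phi_z$ is the
conditional law of $x$ given $z$. Also
$\E(x-\E[x|z])^2\le\E(x-z)^2=\rho^2$. This proves (a). In an eigenbasis of $X$,
(b) is the identity
$\int\chi(z-a)\chi(z-b)\,dz=e^{-(a-b)^2/8\rho^2}=\E\,e^{it(a-b)}$.
\end{proof}

Fix a unit vector $\tau\in\ev$ and $0<\varepsilon\le1$. Let $\phi$ maximize the
continuous function
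\[
\Phi(\phi)=K(\phi,\tau)+\varepsilon\,(1+\Psi(\phi))^{-1/8}
\]
on the unit sphere of $\ev$. We use the notation of \S3 for this $\phi$.

\begin{proposition}\label{pmax}
$\Sigma\le C\varepsilon^{-2/3}M^{3/4}$ and
$Q\le C\varepsilon^{-4/5}M^{-1/10}$.
\end{proposition}

\begin{proof}
For any measurement as in Lemma~\ref{lmeas} we have
$\E\,\Phi(\phi_z)\le\Phi(\phi)$. Since $K$ is linear in each density operator,
Lemma~\ref{lmeas}(b) turns this into
\begin{equation}\label{balance}
\varepsilon\Bigl(\E(1+\Psi(\phi_z))^{-1/8}-M^{-1/8}\Bigr)
\le\E\bigl(K(\phi,\tau)-K(e^{itX}\phi,\tau)\bigr).
\end{equation}
Note that $\E|t|\le1/(2\rho)$.

We first bound $\Sigma$, and may assume $\Sigma\ge8$. Take $X=X_A$, where
$|A|=1$ and $X_A$ has variance $\Sigma$ in $\phi$, and take $\rho^2=\Sigma/4$.
Let $\Gamma_t=\Gamma(e^{itX}\phi)$ and
$\bar\Gamma=\E\,\Gamma_t=\E\,\Gamma(\phi_z)$. We have $|\Gamma_t|=|\Gamma|$ and
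$|\frac d{dt}\Gamma_t|=2|[A,\Gamma_t]|\le4$. Therefore
\[
|\Gamma|^2-|\bar\Gamma|^2=\E|\Gamma_t-\bar\Gamma|^2
\le\E|\Gamma_t-\Gamma|^2\le4\rho^{-2}.
\]
On the other hand $A\cdot\Gamma(\phi_z)=\E[x|z]$, so Lemma~\ref{lmeas}(a) gives
\[
\E|\Gamma(\phi_z)|^2-|\bar\Gamma|^2\ge\operatorname{Var}\E[x|z]
\ge\Sigma-\rho^2 .
\]
Together these show that
\[
\E\,\Psi(\phi_z)\le\Psi-\Sigma+\rho^2+4\rho^{-2}\le\Psi-\Sigma/2 .
\]
By convexity, the left side of (\ref{balance}) is at least
$\varepsilon M^{-9/8}\Sigma/16$. By Lemma~\ref{lcont}(a), the right side is at
most $1/\rho=2\Sigma^{-1/2}$. Hence
$\Sigma^{3/2}\le32\,\varepsilon^{-1}M^{9/8}$, as required.

To bound $Q$, take $X=H$ and $\rho=Mr$, with $r>0$ to be chosen. Put
$u=(x-\Psi)/M$ and $u_z=\E[u|z]=\langle U\rangle_{\phi_z}$. Then $u>-\frac12$,
$\E u_z=0$ and $Q=\E\,q(u)$. For $u>-\frac12$ one has
\begin{equation}\label{convex}
(1+2u)^{-1/8}-1+\tfrac14u\ \ge\ \tfrac1{32}\,q(u).
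\end{equation}
Indeed, both sides vanish to second order at $0$. Their second derivatives are
$\frac9{16}(1+2u)^{-17/8}$ and $\frac1{16}(1+u)^{-3}$, and
$(1+2u)^{17/8}\le8(1+u)^3$.

By (\ref{tangent}) and (\ref{convex}), the left side of (\ref{balance}) is at
least $\frac1{32}\varepsilon M^{-1/8}\E\,q(u_z)$. By Lemma~\ref{lcont}(b), the
right side is at most $CM^{1/4}\rho^{-1/2}=CM^{-1/4}r^{-1/2}$. Finally
$q''\le16$ on $[-\frac12,\infty)$ and $\E(u-u_z)^2\le r^2$. Taylor's formula at
$u_z$ now gives
\[
Q\le\E\,q(u_z)+8r^2\le C(\varepsilon M^{1/8})^{-1}r^{-1/2}+8r^2 .
\]
Choose $r=(\varepsilon M^{1/8})^{-2/5}$.
\end{proof}

We now have all that is needed for the first theorem of the Introduction.

\medskip
\begin{proof}[Proof of Theorem~\ref{tA}]
We start with the upper bound. Put $\varepsilon=L^{-1/31}$ and $p=p(\tau)$. We
may assume $p\ge2\varepsilon$. Let $\phi$ be the maximizer chosen above. From
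$\Phi(\phi)\ge\Phi(\tau)$ we get $K(\phi,\tau)\ge p-\varepsilon$. By
Lemma~\ref{lpos},
\[
p(\phi)\ge(p-\varepsilon)^2/p\ge\varepsilon/2 .
\]
Propositions~\ref{pthree} and~\ref{pmax} give
$p(\phi)\le C\varepsilon^{-2/5}M^{-1/20}$. Consequently
$M\le C\varepsilon^{-28}$.

Apply one element of $G$ to both $\phi$ and $\tau$, so that $\Gamma(\phi)$ is
in normal form. By (\ref{NPsi}), $\langle N\rangle_\phi\le M$. Write
$\phi\otimes\tau=x'+x''$, where $x'$ is the part with $N^{(1)}+N^{(2)}\le L$.
The vectors $\Pi x'$ and $\Pi x''$ are orthogonal. The norm of $x'$ is at most
that of the projection of $\tau$ onto $\Lambda^{\le L}E$, so
$\|x'\|^2\le\omega_L(\tau)$. By Lemma~\ref{lfar} and Jensen's inequality,
\[
\|\Pi x''\|^2\le CL^{-1/3}\langle(1+N)^{1/3}\rangle_\phi\le C(M/L)^{1/3}
\le C\varepsilon .
\]
Thus $p-\varepsilon\le K(\phi,\tau)\le\omega_L(\tau)+C\varepsilon$.

For the lower bound let $\omega=\omega_L(\tau)>0$. After applying an element of
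$G$, we may assume that the projection of $\tau$ onto $\Lambda^{\le L}E$ has
squared norm $\omega$. Put $\tilde\tau=e^{-N/2L}\tau$ and
$\psi=\tilde\tau/\|\tilde\tau\|$. Then $\|\tilde\tau\|^2\ge\omega/e$ and
$\langle\tilde\tau,N\tilde\tau\rangle\le L/e$. So $\Psi(\psi)\le4L/\omega$ by
(\ref{PsiN}). By Lemma~\ref{lpos}, the function
$\langle R_\theta\rangle_{\psi\otimes\psi}$ is real and nonnegative. It equals
$\langle\cos\theta J\rangle_{\psi\otimes\psi}$, which is at least
$1-\theta^2\Psi(\psi)/4$. Integration in $\theta$ gives
$p(\psi)\ge C^{-1}(1+\Psi(\psi))^{-1/2}$. Since $e^{-N/2L}\otimes e^{-N/2L}$ is
a contraction commuting with $\Pi$, we get
\[
p(\tau)\ge\|\tilde\tau\|^4p(\psi)\ge C^{-1}\omega^{5/2}L^{-1/2}.
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cA}]
Choose $L$ so that the error term in (\ref{main}) is at most $\varepsilon/2$.
Suppose that $\|\tau'\|\le1$ and $p(\tau')>\varepsilon$. Applying (\ref{main})
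to $\tau'/\|\tau'\|$, we find a space $F^{\le L}(g)$ onto which $\tau'$
projects with squared norm at least $\varepsilon/2$. Subtracting this
projection lowers $\|\tau'\|^2$ by at least $\varepsilon/2$. Start from
$\tau'=\tau$ and repeat.
\end{proof}

\section{Primitive forms and the threshold $5/8$}

Theorem~\ref{tA} allows us to pass to forms of bounded degree in an unbounded
number of variables. We describe their limits first.

Fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $k$ are taken along
it. Given finite dimensional Hilbert spaces $E_k$, let $\mathcal A_d$ be the
Hilbert ultraproduct of the spaces $\Lambda^dE_k$. This is the space of bounded
sequences modulo those whose norm has limit zero. For forms of degrees $i$ and
$j$ one has
\begin{equation}\label{wedge}
\|\alpha\beta\|^2\le\binom{i+j}{i}\|\alpha\|^2\|\beta\|^2 .
\end{equation}
So $\mathcal A=\bigoplus_d\mathcal A_d$ is a supercommutative algebra, and its
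multiplication is continuous in each degree. Call $\alpha\in\mathcal A_d$
($d\ge1$) \emph{primitive} if it is orthogonal to every product of two
homogeneous elements of positive degree. Let $\mathcal P_d$ be the space of
such elements, and let $\mathcal P=\bigoplus_d\mathcal P_d$.

\begin{lemma}\label{lfock}
Multiplication identifies the Hilbert completion of $\mathcal A$ with the Fock
space over $\mathcal P$, bosonic in even degrees and fermionic in odd degrees.
That is, products of primitive elements span a dense subspace, and for
primitive $\alpha_i,\beta_i$
\begin{equation}\label{wick}
\langle\alpha_1\cdots\alpha_r,\beta_1\cdots\beta_{r'}\rangle
=\delta_{rr'}\sum_{\pi\in S_r}\pm\prod_i\langle\alpha_i,\beta_{\pi(i)}\rangle,
\end{equation}
with the Koszul signs.
\end{lemma}

\begin{proof}
Density follows by induction on the degree. Let $\iota_\alpha$ be the adjoint
of left multiplication by $\alpha$. If $\alpha$ and $\beta$ are primitive, then
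$\iota_\alpha\beta=\langle\alpha,\beta\rangle$. So (\ref{wick}) follows once we
show that $\iota_\alpha$ is a superderivation for every
$\alpha\in\mathcal P_d$.

We work with representatives in $\Lambda E_k$ and omit the index $k$. The
adjoint $\Delta$ of the multiplication map is the homomorphism of superalgebras
with $\Delta e=e\otimes1+1\otimes e$ for $e\in E$. For homogeneous
$\xi,\beta,\eta$ we therefore have
\[
\langle\alpha\xi,\beta\eta\rangle
=\langle\Delta\alpha\,\Delta\xi,\ \beta\otimes\eta\rangle .
\]
The terms $\alpha\otimes1$ and $1\otimes\alpha$ of $\Delta\alpha$ give the
Leibniz rule. Let $\sum_rs_r\,\alpha'_r\otimes\alpha''_r$ be the singular value
decomposition of the component of $\Delta\alpha$ of bidegree $(i,d-i)$, where
$0<i<d$. Its largest singular value $s_1$ is the maximum of
$|\langle\alpha,\alpha'\alpha''\rangle|$ over unit forms of these degrees.
Since $\alpha$ is primitive, $s_1$ has limit zero. By the inequalities of
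Cauchy--Schwarz and Bessel, this component contributes at most
\[
s_1\|\Delta\xi\|\sum_r\|\iota_{\alpha'_r}\beta\|\,\|\iota_{\alpha''_r}\eta\|
\le s_1\|\Delta\xi\|\,\|\Delta\beta\|\,\|\Delta\eta\| .
\]
The norms on the right are bounded by (\ref{wedge}), so the contribution
vanishes in the limit.
\end{proof}

Let $b_L$ be the minimum of $5/8$ and the integral expression in
Theorem~\ref{tB}(b). Note that $\omega_L^{1/2}$ is a seminorm invariant under
$e^{itN}$. Averaging over $t$ shows that each homogeneous component $\tau_d$ of
$\tau$ satisfies
\begin{equation}\label{comp}
\omega_L(\tau_d)\le\omega_L(\tau).
\end{equation}

\begin{proposition}\label{pbounded}
Let $\tau_k\in\Lambda E_k$ be even forms of bounded norm and bounded degree,
with $\lim\omega_L(\tau_k)=0$. Then
$\lim p(\tau_k)\le b_L\lim\|\tau_k\|^4$.
\end{proposition}

\begin{proof}
The sequence defines an element $\tau\in\mathcal A$. Decompose the Fock space
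of Lemma~\ref{lfock} into sectors, according to the numbers $m_d$ of factors
from $\mathcal P_d$. Call $\sum_{d\ge3}dm_d$ the \emph{height} of a sector.

We claim that $\tau$ is orthogonal to all sectors of height $h\le L$. Take
bounded sequences $\zeta\in\Lambda^hE_k$, $u_1,\dots,u_j\in E_k$ and
$B\in\Lambda^2E_k$, with $h+j$ even. Put $g=u_1\cdots u_je^B$ and $y=\zeta g$.
The form $g$ is zero or pure. If $g\ne0$ and $h$ is even, then
$g\in O_{\overline0}$ and $y\in F^{\le L}(g)$. If $g\ne0$ and $h$ is odd, then
$h\le L-1$, so $y\in F^{\le L}(\gamma_1g)$ with $\gamma_1g\in O_{\overline0}$.
The normal form of a two-form gives $\|B^r/r!\|^2\le\|B\|^{2r}/r!$. Together
with (\ref{wedge}), this shows that $\|y\|$ is bounded in $k$. By
(\ref{comp}), every homogeneous component of $\tau_k$ is orthogonal to $y$ in
the limit. Hence $\tau$ is orthogonal to $\zeta u_1\cdots u_jB^r$ for all $r$.
By polarization it is orthogonal to all products
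$\zeta u_1\cdots u_jB_1\cdots B_r$. For odd $h+j$ this holds by parity. The
claim follows.

Let $\mathcal B$ be the algebra built in the same way from the spaces
$E_k\otimes\mathbb C^2$. A unit vector $a\in\mathbb R^2$ gives an isometric
homomorphism $j_a:\mathcal A\to\mathcal B$, induced by $e\mapsto e\otimes a$.
Its adjoint is also a homomorphism, so $j_a$ maps primitive elements to
primitive elements. For $\alpha,\beta\in\mathcal A_d$ we have
\[
\langle j_a\alpha,j_{a'}\beta\rangle=(a\cdot a')^d\langle\alpha,\beta\rangle .
\]
Write $c=\cos\theta$ and $s=\sin\theta$. The tensor $\xi\otimes\eta$ is the
product $j_{(1,0)}\xi\cdot j_{(0,1)}\eta$, and $R_\theta$ sends it to
$j_{(c,s)}\xi\cdot j_{(-s,c)}\eta$. Apply (\ref{wick}) in $\mathcal B$, first to
products of primitive elements, and extend by continuity. We obtain
\[
\lim\langle\tau_k\otimes\tau_k,R_\theta(\tau_k\otimes\tau_k)\rangle
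=\langle\tau\otimes\tau,\ \mathcal T(\tau\otimes\tau)\rangle .
\]
On the right, $\tau\otimes\tau$ lies in the Fock space over
$\mathcal P\otimes\mathbb C^2$, and $\mathcal T$ is the second quantization of
the operator that acts on $\mathcal P_d\otimes\mathbb C^2$ by the matrix
\[
T_d=\begin{pmatrix}c^d&(-s)^d\\ s^d&c^d\end{pmatrix}.
\]
The operator $\mathcal T$ preserves each sector and has norm at most
$\prod_d\|T_d\|^{m_d}$ on it. Now $\|T_d\|$ equals $(c^{2d}+s^{2d})^{1/2}$ for
odd $d$, and $c^d+s^d$ for even $d$. Thus $\|T_1\|=\|T_2\|=1$. For $d\ge3$ the
monotonicity of $\ell^p$-norms and the inequality $(c^4+s^4)^2\le c^6+s^6$ give
\[
\|T_d\|\le(c^6+s^6)^{1/2},\qquad\|T_d\|\le(c^4+s^4)^{d/4}.
\]
By the claim, $\tau\otimes\tau$ lies in sectors that have at least two factors
of degree $\ge3$ and have height at least $2L+2$. Hence
\[
|\langle\tau\otimes\tau,\mathcal T(\tau\otimes\tau)\rangle|
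\le\min\{c^6+s^6,\ (c^4+s^4)^{(L+1)/2}\}\,\|\tau\|^4 .
\]
The functions $\langle\tau_k\otimes\tau_k,R_\theta(\tau_k\otimes\tau_k)\rangle$
are bounded trigonometric polynomials of bounded degree. So the limit commutes
with the integral in (\ref{Pi}). The mean of $c^6+s^6$ is $2\kappa_3=5/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tB}]
\emph{Upper bounds.} We show that $p^*:=p_L^*\le b_L$, and may assume $p^*>0$.
Choose even unit vectors $\tau_k$ with $\omega_L(\tau_k)\to0$ and
$p(\tau_k)\to p^*$. By Theorem~\ref{tA} there is a fixed $L_0$ with
$\lim\omega_{L_0}(\tau_k)\ge p^*/2$. Applying elements of the groups $G$, we
may assume that these suprema are attained at $g=|0\rangle$. Let $a_d$ be the
limit of the squared norm of the component of $\tau_k$ of degree $d$. Then
$a=\sum_da_d$ satisfies $0<a\le1$. Put $\varepsilon_r=\sum_{d>r}a_d$.

Fix $r<r'$ and write $\tau_k=\tau'_k+\tau^\circ_k+\tau''_k$, where the three
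parts have degrees in $[0,r]$, $(r,r']$ and $(r',\infty)$. Then
\[
\lim\|\tau'_k\|^2\le a,\qquad\lim\|\tau^\circ_k\|^2\le\varepsilon_r,\qquad
\lim\|\tau''_k\|^2\le1-a+\varepsilon_r .
\]
By (\ref{comp}) and the triangle inequality, $\omega_L$ tends to zero on all
three parts. Proposition~\ref{pbounded} gives $\lim p(\tau'_k)\le b_La^2$. The
definition of $p^*$ gives $\lim p(\tau''_k)\le p^*(1-a+\varepsilon_r)^2$.

The vectors $\Pi(\tau'_k\otimes\tau'_k)$ and $\Pi(\tau''_k\otimes\tau''_k)$ are
orthogonal, since they have no total degree in common. By Lemma~\ref{lfar} and
the symmetry of the two copies, both $\Pi(\tau'_k\otimes\tau''_k)$ and
$\Pi(\tau''_k\otimes\tau'_k)$ have norm at most $C((1+r)/r')^{1/6}$. Therefore
\[
\sqrt{p^*}\le\bigl(b_La^2+p^*(1-a+\varepsilon_r)^2\bigr)^{1/2}
+2\sqrt{\varepsilon_r}+C\bigl((1+r)/r'\bigr)^{1/6}.
\]
Let $r'\to\infty$ and then $r\to\infty$. We get
$p^*\le b_La^2+p^*(1-a)^2$, that is, $p^*\le b_L\,a/(2-a)\le b_L$.

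\emph{Lower bounds.} The examples are odd forms, to which we apply
Lemma~\ref{lred}(b). Their $p$ can be computed directly from (\ref{Pi}). Let
$e_I$ denote the monomial of a set of indices $I$. For disjoint sets $I,I'$ of
size $d$ we have
\begin{equation}\label{mono}
\langle e_I\otimes e_{I'},R_\theta(e_I\otimes e_{I'})\rangle=c^{2d},\qquad
\langle e_{I'}\otimes e_I,R_\theta(e_I\otimes e_{I'})\rangle=s^{2d}.
\end{equation}
Both functions have mean $\kappa_d$. The vector $e_I\otimes e_I$ is fixed by
$R_\theta$.

First let
\[
\tau=m^{-1/2}\sum_{i=1}^me_{3i-2}e_{3i-1}e_{3i}.
\]
Since $R_\theta$ preserves the multiset of indices, (\ref{mono}) gives
\[
p(\tau)=\frac1m+\Bigl(1-\frac1m\Bigr)2\kappa_3=\frac58+\frac3{8m}.
\]
We have $\hat\tau=i\gamma_*\tau$, and $\gamma_*$ interchanges $O_{\overline0}$
and $O_{\overline1}$. So $\omega_0(\tau)$ can be computed on the odd pure
spinors $g=ue^B$, where we may assume $\|u\|=1$ and $\iota_uB=0$. For these,
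$\|g\|\ge\|B\|$ and
\[
|\langle\tau,g\rangle|\le\|\iota_u\tau\|\,\|B\|\le m^{-1/2}\|B\| .
\]
Hence $\omega_0(\tau)\le1/m$, and the monomial $e_1e_2e_3$ attains this value.
So $p_0^*\ge5/8$.

Now let $L\ge2$, $d=L+1$ and $D=\binom nd$. Choose $\tau$ uniformly at random
on the unit sphere of $\Lambda^dE$, and let $n\to\infty$. The mean of the
projection onto $\mathbb C\,\tau\otimes\tau$ is $(1+\mathrm{flip})/(D(D+1))$ on
$\Lambda^dE\otimes\Lambda^dE$. All but a fraction $O(1/n)$ of the pairs $I,I'$
are disjoint. So (\ref{mono}) gives $\E\,p(\tau)\to2\kappa_d$.

Fix $\delta>0$. For a fixed pure spinor $g$ of rank $n+1$, the space
$F^{\le L}(g)$ has dimension $O(n^L)=O(D/n)$. By concentration of measure on
the sphere, for large $n$ the projection of $\hat\tau$ onto this space has norm
above $\delta$ with probability at most $2e^{-\delta^2D/C}$. Up to a phase,
every element of $G$ is of the form $e^{iX_A}$ with $|A_{ab}|\le\pi$, and
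\[
\|e^{iX_A}-e^{iX_{A'}}\|\le\sum_{a<b}|A_{ab}-A'_{ab}| .
\]
Hence the projections onto the spaces $F^{\le L}(g)$ have a $\delta$-net, in
operator norm, with $e^{O(n^2\log n)}$ elements. Since $d\ge3$, we have
$n^2\log n=o(D)$. A union bound shows that $\omega_L(\tau)\le4\delta^2$ with
probability tending to $1$. As $p\le1$, it follows that
$p_L^*\ge2\kappa_{L+1}$. For $L=2$ this is $5/8$, which completes the proof of
(a).

Finally, $2\kappa_{L+1}\sim2/\sqrt{\pi L}$ by Stirling's formula. The function
$c^4+s^4=1-\frac12\sin^22\theta$ has four maxima in a period, and Laplace's
method gives the same asymptotics for the upper bound in (b).
\end{proof}

\end{document}
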